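\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bx}{\mathbf{x}}

\title{Limit Laws of Random Linear Dynamical Systems via O-Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When independent, identically distributed invertible matrices are applied to a vector, its direction performs a Markov chain on projective space. Benoist and Quint proved that the averaged laws of this chain converge from every starting point if the action is strongly irreducible. This paper addresses the problem of whether the limit exists without irreducibility. We prove that it exists for every completely reducible action with a finite second moment, and that no averaging is needed for connected semisimple groups. Both hypotheses matter: the limit can fail to exist for four rational matrices in dimension four, and for a semisimple group with all moments of order less than two. The positive results follow from an ergodic theorem for bounded weight functions of the matrix product that are definable in an o-minimal structure. To obtain it, we show that stationary measures on flag varieties and their natural compact extensions vanish on all definable sets of lower dimension.
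\end{abstract}

\section{Introduction}

Products of random matrices are the basic model of a linear system whose update rule is subject to noise. A \emph{random linear dynamical system} on $V=\R^d$ is given by a probability measure $\mu$ on $\GL(V)$. One draws independent matrices $g_1,g_2,\ldots$ with law $\mu$, sets $L_n=g_n\cdots g_1$, and follows the orbit $(L_nv)_{n\ge0}$ of a vector $v\neq0$. The length of $L_nv$ is governed by Lyapunov exponents. Its direction is a Markov chain on the projective space $\Proj(V)$, with law $\mu^{*n}*\delta_x$ at time $n$, where $x=[v]$.

The stationary measures of this chain have been classified, through work that begins with Furstenberg and ends with Aoun and Sert \cite{Fur,FK,GR,BQproj,AS1,AS2}. The classification does not say whether the chain settles on one of them, since it could drift between several equilibria for ever. Benoist and Quint \cite{BQproj} excluded this for strongly irreducible actions. Their proof rests on equicontinuity of the Markov operator, which can fail already for a sum of two irreducible representations. To our knowledge, the following questions have remained open for general reducible actions, even if $\mu$ is finitely supported and generates a Zariski dense subgroup of a semisimple group.
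\begin{itemize}
\item[a)] Does the \emph{limit law}
\begin{equation}\label{eq:limit}
\nu_x=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\mu^{*j}*\delta_x
\end{equation}
exist for every $x\in\Proj(V)$? When can the averaging be omitted?
\item[b)] What happens to the \emph{empirical measures} $\frac1n\sum_{j=1}^n\delta_{L_jx}$? More generally, does the \emph{mean payoff} $\frac1n\sum_{j=1}^nw(L_j)$ converge for a bounded weight function $w$ on matrices, such as the indicator of a semialgebraic set?
\end{itemize}

\begin{example}\label{ex:two}
Two planar systems are driven independently by the same finitely supported, Zariski dense measure on $\SL_2(\R)$. Their joint state is $(v,v')\in\R^2\oplus\R^2$, and we observe the share $\|v\|^2/(\|v\|^2+\|v'\|^2)$ of the energy held by the first system. Each plane carries a stationary measure. The two systems grow at the same rate, so the chain spends longer and longer periods near one plane or the other. Formula \eqref{eq:payoff} below shows that, if both start from non-zero vectors, the average share converges in law to the arcsine distribution. Convergence in law is therefore the appropriate notion for question b).
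\end{example}

\begin{table}[t]
\caption{Overview of the results.}\label{tbl}
\medskip\centering\small
\begin{tabular}{llll}
\toprule
system & moments & result & \\
\midrule
completely reducible & second & o-minimal mean payoffs converge in law & Thm.~\ref{thm:payoff}(a)\\
completely reducible & second & $\nu_x$ exists for all $x$ & Thm.~\ref{thm:proj}(a)\\
connected semisimple group & second & $\mu^{*n}*\delta_x$ converges for all $x$ & Thm.~\ref{thm:proj}(b)\\
completely reducible layers & second & $\nu_x$ exists for all $x$ & Thm.~\ref{thm:layers}\\
\midrule
triangular, $d=4$ & finite support & $\nu_x$ need not exist & Thm.~\ref{thm:counter1}\\
$\SL_2(\R)\times\SL_2(\R)$, $d=4$ & all orders $p<2$ & $\nu_x$ need not exist & Thm.~\ref{thm:counter2}\\
\bottomrule
\end{tabular}
\end{table}

Our method comes from the work of Aghamov, Baier, Karimov, Ouaknine and Piribauer \cite{ABKOP} on the powers of a single matrix. They write the weight collected at time $n$ as $h(n,\bx_n)$, where $h$ is definable in an o-minimal structure and $\bx_n$ equidistributes in a torus. O-minimality forces $h(t,\cdot)$ to converge as $t\to\infty$, and the mean payoff is the integral of the limit. We carry this idea over to random products. The torus is replaced by the space of Iwasawa coordinates of $L_n$, with the diagonal coordinate normalised as in the central limit theorem. The main new difficulty is that the limiting measure can be singular, so that the exceptional sets produced by o-minimality are not obviously negligible.

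\paragraph*{Contribution}
Table~\ref{tbl} summarises our answers.
\begin{itemize}
\item[a)] Limit laws: For completely reducible $\mu$ with a finite second moment, the limit \eqref{eq:limit} exists for every $x$. It suffices that the layers of the Furstenberg--Kifer filtration are completely reducible. For connected semisimple groups the laws converge without averaging (Section~\ref{sec:exist}). In general the answer to question a) is negative, both for finitely supported measures and for semisimple groups (Sections~\ref{sec:counter1} and~\ref{sec:counter2}).
\item[b)] Mean payoff: For completely reducible $\mu$ with a finite second moment, the mean payoff of every bounded o-minimal weight function converges in law, and we give an integral representation of the limit (Section~\ref{sec:payoff}). The empirical measures converge in law as a consequence. The exceptional sets are handled by Theorem~\ref{thm:thin}, which needs no moment assumption.
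\end{itemize}

\paragraph*{Related work}
The closest results are those of Guivarc'h and Raugi \cite{GR} and of Benoist and Quint \cite{BQproj}, which cover isometric extensions of flag varieties and strongly irreducible actions. They need no moments. For reducible actions, convergence has been obtained from a gap between Lyapunov exponents. Aoun and Guivarc'h \cite{AG}, and recently Barrientos and Malicet \cite{BM}, treat a simple top exponent, and Aoun and Sert \cite{AS1} treat block-dominated systems. We allow any number of irreducible summands with the same exponent.

For one matrix, the existence of frequencies of visits to halfspaces and semialgebraic sets is due to Bell and Gerhold \cite{BG} and Kelmendi \cite{Kel}. Karimov \cite{Kar} develops the separation of rotation from o-minimal scaling into a general method.

Theorem~\ref{thm:thin} starts from Furstenberg's device of choosing a set of positive measure and least dimension \cite{Fur}. For algebraic sets this device is well established; see \cite{GQX}. Definable sets have no irreducible components, and we work with their tangent vector fields instead. Spink \cite{Spi} studies anti-concentration of random walks on definable subsets of groups. Lemmas~\ref{lem:KN} and~\ref{lem:clt} are variants of known results from \cite{GR,BQproj} and \cite{BQclt,BQbook,Aoun} respectively, and we prove them in the form we need. Our first counterexample combines the heavy tails of affine recursions, discovered by Kesten \cite{Kes}, with the oscillation familiar from the St Petersburg game \cite{ML}.

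\section{Preliminaries}

\subsection{Random linear dynamical systems}

We write $S=\supp\mu$ and $\Gamma=\bigcup_{n\ge1}S^n$. The Zariski closure $G$ of $\Gamma$ in $\GL(V)$ is a group, and we say that $\mu$ is \emph{Zariski dense} in $G$. The measure $\mu$ is \emph{completely reducible} if every $\Gamma$-invariant subspace has a $\Gamma$-invariant complement. This holds if and only if $G$ is reductive. Put $|g|=\log\max(\|g\|,\|g^{-1}\|)$. The \emph{moment of order $p$} of $\mu$ is $\int|g|^p\,d\mu(g)$. A probability measure $\nu$ on a $G$-space is \emph{stationary} if $\mu*\nu=\nu$. Every non-empty compact $\Gamma$-invariant set carries such a measure. Convergence of measures is always weak convergence.

\subsection{Reductive groups}\label{sec:reductive}

Let $G$ be reductive, with Lie algebra $\fg$ and Zariski identity component $G_c$. We refer to \cite[Chapters 6 and 8]{BQbook} for the following material. Choose a scalar product on $V$ for which $G$ is closed under transposition. Let $K$ be the group of orthogonal elements of $G$, and let $\fa$ be a maximal abelian subspace of the symmetric elements of $\fg$. Then $\fa=\fa_s\oplus\fa_z$, where $\fa_s=\fa\cap[\fg,\fg]$ and $\fa_z$ is central in $\fg$. Put $A=\exp\fa$. Fix positive roots, and let $N$ and $N^-=N^\top$ be the unipotent groups given by the positive and the negative roots. Let $M$ be the centraliser of $\fa$ in $K_c=K\cap G_c$.

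The map $(k,a,u)\mapsto ke^au$ is a diffeomorphism $K\times\fa\times N\to G$. For $g\in G$ and $y\in K$ write
\[
gy=(g\cdot y)\,e^{\sigma(g,y)}\,u(g,y).
\]
This defines an action of $G$ on $K\cong G/AN$ that commutes with right translation by $M$. The \emph{Iwasawa cocycle} $\sigma$ satisfies $\sigma(gg',y)=\sigma(g,g'\cdot y)+\sigma(g',y)$ and depends on $y$ only through $yM$. Both $\|\sigma(g,y)\|$ and $\log\|u(g,y)\|$ are bounded by a constant times $|g|$. The map $\zeta(ke^au)=a+\fa_s$ is a homomorphism $G_c\to\fa/\fa_s$. Consequently, $\sigma(g,y)$ modulo $\fa_s$ depends on $y$ only through $yK_c$.

The product map $N^-\times M\times A\times N\to G$ is a diffeomorphism onto an open set. If $Q$ denotes the normaliser of $N$ in $G$, then $v\mapsto vQ$ identifies $N^-$ with a dense open subset of the flag variety $G/Q$, called the \emph{open cell}.

An element $g\in G_c$ is \emph{loxodromic} if all positive roots are positive on its Jordan projection $\ell(g)\in\fa$. It then has a fixed point $y_g\in K_c/M$ that attracts every point outside a proper algebraic subset of $K_c/M$, and $\sigma(g,y_g)=\ell(g)$.

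\subsection{Random walks on reductive groups}

We use four published results. In each of them, $\mu$ is Zariski dense in a reductive group $G$. The first goes back to Furstenberg, Guivarc'h--Raugi and Goldsheid--Margulis.

\begin{fact}[{\cite[Chapter 10]{BQbook}}]\label{f:lln}
There is a unique stationary measure $\nu_0$ on $K/M$. If $\mu$ has a finite first moment, there is $\lambda\in\fa$ such that $\sigma(L_n,y)/n\to\lambda$ almost surely, for every $y\in K$. All positive roots are positive on $\lambda$.
\end{fact}

\begin{fact}[{\cite[Sections 4.3--4.5]{BQclt}}]\label{f:center}
If $G=G_c$ and $\mu$ has a finite second moment, there is a continuous $\psi\colon K/M\to\fa$ such that
$\psi(y)=\int\big(\sigma(g,y)-\lambda+\psi(g\cdot y)\big)\,d\mu(g)$ for all $y$.
\end{fact}

In \cite{BQclt} this equation is solved for the norm cocycle of any proximal, strongly irreducible representation. The form above follows because, in a suitable basis, each coordinate of $\sigma$ is either such a cocycle or a homomorphism $G\to\R$.

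\begin{fact}[{\cite{Ben}, see \cite[Chapter 7]{BQbook}}]\label{f:benoist}
The vectors $\ell(gg')-\ell(g)-\ell(g')$, where $g$, $g'$ and $gg'$ are loxodromic elements of $\Gamma\cap G_c$, span $\fa_s$.
\end{fact}

These vectors depend only on the images of $g,g'$ in the adjoint group, to which the cited theorem for semisimple groups applies.

\begin{fact}[{\cite{BQproj}}]\label{f:orbits}
In the projective space of an algebraic representation of $G$, every compact $G$-orbit carries exactly one stationary measure. Every ergodic stationary measure is of this form.
\end{fact}

\subsection{O-minimality}

Fix an o-minimal expansion of the real exponential field. \emph{Definable} means definable in this structure, with parameters. Semialgebraic sets are definable, and so are all the groups and maps in the Iwasawa decomposition. We use the following standard properties \cite{vdD}. A definable function of one variable is eventually monotone and piecewise $C^1$. A definable set is a finite union of cells that are connected $C^2$ submanifolds, and any two points of a cell are joined by a definable path in it. The dimension of a fibre depends definably on the base point, and a definable family of $r$-dimensional sets over an $s$-dimensional base has dimension $r+s$.

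Let $X$ be a definable manifold. We call $Z\subseteq X$ \emph{thin} if it is definable and has empty interior, which for definable sets is equivalent to $\dim Z<\dim X$. Closures and finite unions of thin sets are thin. The set of discontinuities of a definable function on $X$ is thin.

\section{Mean payoff}\label{sec:payoff}

Throughout this section, $\mu$ is completely reducible and has a finite second moment. Our goal is the following theorem.

\begin{theorem}\label{thm:payoff}
Let $w\colon G\to\R$ be bounded and definable.
\begin{itemize}
\item[(a)] The mean payoff $\frac1n\sum_{j=1}^nw(L_j)$ converges in law to the random variable \eqref{eq:payoff}. In particular, $\frac1n\sum_{j=1}^n\int w\,d\mu^{*j}$ converges.
\item[(b)] If $G$ is Zariski connected and semisimple, then $\int w\,d\mu^{*n}$ converges along the even integers and along the odd integers.
\end{itemize}
\end{theorem}

The two limits in (b) can differ: take $\mu$ supported on matrices in $\SL_2(\R)$ with negative entries, and let $w$ be the sign of the trace.

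We first show that a definable family of functions converges locally uniformly outside a thin set. We then show that thin sets are negligible, and that the Iwasawa coordinates of $L_n$ equidistribute. The theorem follows by combining these three statements.

\subsection{Limits of definable families}

The pointwise part of the next lemma is the observation on which the o-minimal result of \cite{ABKOP} rests.

\begin{lemma}\label{lem:omin}
Let $X$ be a definable manifold and $h\colon[1,\infty)\times X\to\R$ be bounded and definable. Then $h_\infty(\bx)=\lim_{t\to\infty}h(t,\bx)$ exists for all $\bx$ and is definable. There is a closed thin set $Z$ such that, on $X\setminus Z$, the function $h_\infty$ is continuous and the convergence is uniform on compact sets.
\end{lemma}

\begin{proof}
Each function $h(\cdot,\bx)$ is bounded and eventually monotone, so the limit exists. It is given by a first-order formula, and so is
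\[
o(\bx)=\limsup_{t\to\infty,\ \bx'\to\bx}|h(t,\bx')-h_\infty(\bx')|.
\]
Suppose that $\{o>0\}$ is not thin. Then $o$ is continuous at one of its interior points, so for some $\varepsilon>0$ we have $o>\varepsilon$ on a non-empty open set $U$. The function
\[
\bx\mapsto\inf\{t\ge1: |h(t',\bx)-h_\infty(\bx)|\le\varepsilon\text{ for all }t'\ge t\}
\]
is finite and definable. Hence it is continuous at some $\bx\in U$, and bounded near this point. This gives $o(\bx)\le\varepsilon$, a contradiction. We take $Z$ to be the closure of the union of $\{o>0\}$ and the set of discontinuities of $h_\infty$.
\end{proof}

\subsection{Stationary measures and thin sets}

Let $Pf(y)=\int f(g\cdot y)\,d\mu(g)$ be the Markov operator on $K$.

\begin{theorem}\label{thm:thin}
For every Zariski dense probability measure on a reductive group $G$, every stationary measure $\nu$ on $K\cong G/AN$ vanishes on thin sets.
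\end{theorem}

\begin{proof}
Let $r$ be the least dimension of a definable set of positive measure, and suppose that $r<\dim K$. Choose a $C^2$ cell $Z\subseteq K$ of dimension $r$ with $\nu(Z)>0$.

Every element of $\fg$ induces a vector field on $K$. For $z\in Z$, let $\fh_z$ be the Lie algebra of those elements whose vector field is tangent to $Z$ on a neighbourhood of $z$ in $Z$. It depends definably on $z$, and $\fh_z\subseteq\fh_{z'}$ for all $z'$ near $z$. Decompose $Z$ into $C^2$ cells on which $\dim\fh_z$ is constant. One of them has positive measure. It has dimension $r$ and is therefore open in $Z$. Replacing $Z$ by this cell, we may assume that $\fh_z=\fh$ is independent of $z$. Let $H_0$ be the connected Lie subgroup with Lie algebra $\fh$, and let $H$ be its Zariski closure.

\emph{Step 1: the definable set $D=\{g\in G:\dim(Z\cap g^{-1}\cdot Z)=r\}$ meets only finitely many cosets $gH$.}
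Let $\gamma\colon I\to D$ be a definable $C^1$ curve on an open interval. For every open subinterval $J$, the set $\{(t,z)\in J\times Z:\gamma(t)\cdot z\in Z\}$ has dimension $r+1$. So it contains a non-empty open subset $J'\times U$ of $J\times Z$. Fix $s\in J'$. The $r$-dimensional manifold $\gamma(s)^{-1}\cdot Z$ contains $U$, and hence has the same tangent spaces as $Z$ along $U$. For $z\in U$ it also contains the curve $t\mapsto\gamma(s)^{-1}\gamma(t)\cdot z$, $t\in J'$. Differentiating at $t=s$ gives $\gamma(s)^{-1}\gamma'(s)\in\fh$. This holds for a dense set of $s\in I$, and by continuity for all. Thus $\gamma$ stays in one left coset of $H_0$. Since $H$ is closed and definable paths are piecewise $C^1$, every cell of $D$ lies in one left coset of $H$.

\emph{Step 2: $H$ has finite index in $G$.}
By the choice of $r$, we have $\nu(Z\cap g^{-1}\cdot Z)=0$ for $g\notin D$. Hence
\[
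\mu^{*j}(D)\ge\int\nu(Z\cap g^{-1}\cdot Z)\,d\mu^{*j}(g)=\langle \mathbf 1_Z,P^j\mathbf 1_Z\rangle_{L^2(\nu)}.
\]
The operator $P$ is a contraction of $L^2(\nu)$ and fixes the constants. By von Neumann's mean ergodic theorem, the Ces\`aro limit of the right-hand side is at least $\nu(Z)^2$. Step~1 now gives a coset $g_0H$ with
\[
\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\mu^{*j}(g_0H)>0.
\]
Averaging over $\mu$ is also a contraction of $\ell^2(G/H)$, taken with counting measure, by Jensen's inequality. Apply the mean ergodic theorem to the indicator of the point $g_0H$. The limit is a non-negative $f\in\ell^2(G/H)$ with $f(H)>0$ and $f(q)=\int f(gq)\,d\mu(g)$ for all $q\in G/H$. The set on which $f$ is maximal is finite and non-empty, and $\mu$-almost every $g$ preserves it. Its stabiliser is Zariski closed and therefore equals $G$. So $G/H$ is finite.

\emph{Step 3: a contradiction.}
The group $H_0$ normalises $\fh$, and hence so does $H$. By Step~2, $\fh$ is an ideal of $\fg$. It follows that $H_0$ acts trivially on $\fg/\fh$, and again so does $H$. Thus $[\fg,\fg]\subseteq\fh$. The group $\exp\fa_z$ is normal in $G$ and acts trivially on $G/AN$, so $\fa_z\subseteq\fh$ as well.

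Let $G_1$ be the normal algebraic subgroup generated by the derived group and the maximal split central torus of $G_c$. Its Lie algebra is $[\fg,\fg]+\fa_z\subseteq\fh$. It contains $AN$, so $C=G/G_1$ is a compact Lie group. The fibres of the submersion $\pi\colon G/AN\to C$ are the $G_1$-orbits, and hence $\ker d\pi_z\subseteq T_zZ$ for all $z\in Z$. Therefore $\pi|_Z$ has constant rank $r-\dim K+\dim C<\dim C$, and $\pi(Z)$ has Haar measure zero.

On the other hand, compact linear groups are Zariski closed, so the image of $\Gamma$ is dense in $C$. The only stationary measure on $C$ is then the Haar measure, by the Kawada--It\^o theorem. Thus $\nu(Z)\le\pi_*\nu(\pi(Z))=0$.
\end{proof}

\subsection{Equidistribution of the Iwasawa coordinates}

For a starting point $y\in K$ write $L_ny=k_ne^{a_n}u_n$, so that $k_n=L_n\cdot y$ and $a_n=\sigma(L_n,y)$. We begin with the two outer coordinates.

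\begin{lemma}\label{lem:KN}
The following hold.
\begin{itemize}
\item[(a)] For every $y$, the sequence $u_n$ converges almost surely to some $u_\infty\in N$.
\item[(b)] For every $f\in C(K)$, the family $(P^nf)_{n\ge0}$ is equicontinuous.
\item[(c)] For every $y$, the measures $\frac1n\sum_{j=1}^n\delta_{k_j}$ converge almost surely to a random stationary measure $\nu_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $u_{n+1}=(e^{-a_n}v_ne^{a_n})u_n$, where $v_n=u(g_{n+1},k_n)$. By the Borel--Cantelli lemma $|g_n|=o(n)$ almost surely. The matrix logarithm of $v_n$ is a polynomial in $v_n$, so its norm is at most $e^{o(n)}$. By Fact~\ref{f:lln}, conjugation by $e^{-a_n}$ contracts the Lie algebra of $N$ exponentially. Hence $\sum_n\|e^{-a_n}v_ne^{a_n}-I\|<\infty$, and $u_n$ converges.

(b) Fix $y$ and a trajectory for which $u_n$ converges and $a_n/n\to\lambda$. Let $z\in K$ tend to the identity. Then $u_nzu_n^{-1}\to I$ uniformly in $n$. So $u_nzu_n^{-1}\in v_n^-m_nAN$, where $v_n^-\in N^-$ and $m_n\in M$ tend to $I$ uniformly in $n$. It follows that
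\[
L_nyz\in k_n\,(e^{a_n}v_n^-e^{-a_n})\,m_n\,AN.
\]
Conjugation by $e^{a_n}$ is bounded on the Lie algebra of $N^-$, uniformly in $n$. Hence $\sup_n\|L_n\cdot(yz)-L_n\cdot y\|\to0$. Dominated convergence gives $\sup_n|P^nf(yz)-P^nf(y)|\to0$.

(c) By (b) and the Arzel\`a--Ascoli theorem, the orbits of $P$ in $C(K)$ are relatively compact. The mean ergodic theorem shows that the functions $f_1+(f_2-Pf_2)$ with $Pf_1=f_1$ are dense in $C(K)$. The sequence $f_1(k_n)$ is a bounded martingale and converges almost surely. The averages of $(f_2-Pf_2)(k_j)$ tend to zero almost surely, by the strong law for bounded martingale differences. As $C(K)$ is separable, the empirical measures converge almost surely, and their limit vanishes on $(I-P)C(K)$.
\end{proof}

From now on we take $y=I$, so that $L_n=k_ne^{a_n}u_n$.

\begin{lemma}\label{lem:u}
For every thin $Z\subseteq N$ we have $\Prob(u_\infty\in Z)=0$.
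\end{lemma}

\begin{proof}
The law of $g_1^\top$ is Zariski dense in $G$. Choose a stationary measure for it on $K$, and let $\eta$ be its image in $G/Q$. The map $K\to G/Q$ is open. So Theorem~\ref{thm:thin} shows that $\eta$ vanishes on $Z^\top Q/Q$ and on the complement of every translate of the open cell.

We claim that $L_n^\top\eta\to\delta_{u_\infty^\top Q}$ almost surely. Recall that $L_n^\top=u_n^\top e^{a_n}k_n^{-1}$. By compactness it suffices to consider a subsequence along which $k_n$ converges, say to $k$. For $\eta$-almost every $q$, the point $k^{-1}q$ lies in the open cell. Then $k_n^{-1}q=v_nQ$ for large $n$, with $(v_n)$ bounded in $N^-$, and
\[
L_n^\top q=u_n^\top(e^{a_n}v_ne^{-a_n})Q\longrightarrow u_\infty^\top Q.
\]
This proves the claim. Stationarity gives $\E[L_n^\top\eta]=\eta$, so $u_\infty^\top Q$ has law $\eta$.
\end{proof}

We turn to the middle coordinate. The limiting Gaussian law may be degenerate, and a definable weight can detect an arbitrarily small deviation from its support. We therefore need an exact description of the degenerate directions.

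\begin{lemma}\label{lem:clt}
There are a subspace $\fe\subseteq\fa$ and a map $c\colon K\to\fa$, constant on the cosets of $K_c$, with the following properties.
\begin{itemize}
\item[(a)] Almost surely, $s_n:=a_n-n\lambda-c(k_n)$ lies in $\fe$ for all $n\ge1$.
\item[(b)] Let $B^{(n)}\colon[0,1]\to\fe$ be the piecewise linear path with $B^{(n)}(j/n)=s_j/\sqrt n$, where $s_0=0$. There is a centred Brownian motion $B$ in $\fe$ with non-degenerate covariance, independent of $(g_j)_{j\ge1}$, such that $(W,B^{(n)})\to(W,B)$ in law for every measurable function $W$ of $(g_j)_{j\ge1}$ with values in a Polish space.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: centring the cocycle.}
For $y\in K$ let $\tau_y$ be the least $n\ge1$ with $L_n\cdot y\in K_c$, and put $\tau=\tau_I$. These are hitting times of an irreducible walk on the finite group $G/G_c$. They have exponential tails and depend only on $yK_c$. The law of $L_\tau$ is Zariski dense in $G_c$. It has a finite second moment, because the $L^2$-norm of $\sum_j|g_j|\mathbf 1_{\tau\ge j}$ is at most a constant times $\sum_j\Prob(\tau\ge j)^{1/2}$. Its vector from Fact~\ref{f:lln} is $\E[\tau]\lambda$. Let $\psi_c$ be the function that Fact~\ref{f:center} provides for this law, and set
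\[
\psi(y)=\E\big[\sigma(L_{\tau_y},y)-\tau_y\lambda+\psi_c(L_{\tau_y}\cdot y)\big].
\]
Then $\psi$ is continuous on $K/M$ and agrees with $\psi_c$ on $K_c/M$. Conditioning on $g_1$ shows that
\[
\sigma_0(g,y):=\sigma(g,y)-\lambda+\psi(g\cdot y)-\psi(y)
\]
satisfies $\int\sigma_0(g,y)\,d\mu(g)=0$ for every $y\in K$.

\emph{Step 2: the invariance principle.}
For every $y$, the sequence $\sigma(L_n,y)-n\lambda$ is within a bounded distance of the martingale $\sum_{j<n}\sigma_0(g_{j+1},L_j\cdot y)$. Its increments are bounded by a constant times $1+|g_{j+1}|$, which gives Lindeberg's condition. Their conditional covariances are $\Phi(L_j\cdot y)$, where $\Phi(y)=\int\sigma_0(g,y)^{\otimes2}\,d\mu(g)$ is continuous on $K/M$. By Lemma~\ref{lem:KN}(c) and the uniqueness of $\nu_0$, the averages of these covariances converge almost surely to $\Sigma=\int\Phi\,d\nu_0$. The functional central limit theorem for martingales \cite{Hel} now gives convergence of the rescaled paths to a Brownian motion $B$ with covariance $\Sigma$.

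The limit is the same for every $y$. Hence it is unchanged by conditioning on $g_1,\ldots,g_m$, for any fixed $m$. Every event determined by $(g_j)$ can be approximated by events depending on finitely many $g_j$, so the joint convergence in (b) follows for any bounded $c$. We let $\fe$ be the range of $\Sigma$. It remains to find $c$ satisfying (a).

\emph{Step 3: the degenerate directions.}
Let $\chi$ be a linear form on $\fa$ that vanishes on $\fe$. Then $\iint(\chi\circ\sigma_0)^2\,d\mu\,d\nu_0=0$, so $\chi\circ\sigma_0$ vanishes on $S\times\supp\nu_0$. The set $\supp\nu_0$ is $\Gamma$-invariant, and hence
\begin{equation}\label{eq:cobound}
\chi(\sigma(g,y))=n\chi(\lambda)+\chi(\psi(y)-\psi(g\cdot y))\qquad(g\in S^n,\ y\in\supp\nu_0).
\end{equation}
The image of $\nu_0$ in $G/G_c$ is uniform, so $\nu_0(K_c/M)>0$. Moreover, $\nu_0$ is the image of any stationary measure on $K$. By Theorem~\ref{thm:thin}, it vanishes on proper algebraic subsets of $K_c/M$. If $g\in S^n\cap G_c$ is loxodromic, then $\supp\nu_0$ contains a point attracted to $y_g$, and so it contains $y_g$. Taking $y=y_g$ in \eqref{eq:cobound} gives $\chi(\ell(g))=n\chi(\lambda)$. By Fact~\ref{f:benoist}, $\chi$ vanishes on $\fa_s$.

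It follows that $\chi(\sigma(g,y))$ depends on $y$ only through $yK_c$, and that it equals $\chi(\zeta(g))$ when $g\in G_c$ and $y\in K_c$. Apply \eqref{eq:cobound} to the powers of an arbitrary $g\in S^n\cap G_c$. Since $\zeta$ is a homomorphism and $\psi$ is bounded, we obtain $\chi(\zeta(g))=n\chi(\lambda)$.

For each coset $F\in G/G_c$, fix $y_F\in K\cap F$, an integer $m_F\ge1$, and $g_F\in S^{m_F}\cap F^{-1}$. If $L_n\in S^n\cap F$, then $g_FL_n\in G_c$ and $k_n\in F$, so
\[
(m_F+n)\chi(\lambda)=\chi(\sigma(g_FL_n,I))=\chi(\sigma(g_F,y_F))+\chi(a_n).
\]
This holds for all $\chi$ vanishing on $\fe$. Thus (a) holds with $c=m_F\lambda-\sigma(g_F,y_F)$ on $K\cap F$.
\end{proof}

We can now state our substitute for Weyl's equidistribution theorem. Put
\[
X=K\times\fe\times N,\qquad \xi_n=s_n/\sqrt n,\qquad \bx_n=(k_n,\xi_n,u_n).
\]
Define a random probability measure $m$ on $X$, and its mean $\overline m$, by
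\[
m=\nu_\infty\otimes\Big(\int_0^1\delta_{B(t)/\sqrt t}\,dt\Big)\otimes\delta_{u_\infty},\qquad \overline m=\E[m].
\]

\begin{lemma}\label{lem:weyl}
For every continuous $\varphi\colon X\to\R$ with compact support, $\frac1n\sum_{j=1}^n\varphi(\bx_j)$ converges in law to $\int\varphi\,dm$. The measure $\overline m$ vanishes on thin sets.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:KN}, the measures $\rho_n=\frac1n\sum_{j=1}^n\delta_{(j/n,k_j,u_j)}$ on $[0,1]\times K\times N$ converge almost surely to $\rho=dt\otimes\nu_\infty\otimes\delta_{u_\infty}$. By Lemma~\ref{lem:clt}(b), $(\rho_n,B^{(n)})\to(\rho,B)$ in law. Using Skorokhod's representation theorem, we may assume that this convergence is almost sure. The average in question is
\[
\int\varphi\big(k,B^{(n)}(t)/\sqrt t,u\big)\,d\rho_n(t,k,u).
\]
The integrands are uniformly bounded. For every $\delta>0$ they converge uniformly on $\{t\ge\delta\}$ to a continuous function, and $\rho_n\{t<\delta\}\le\delta$. The first claim follows.

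Let $Z\subseteq X$ be thin, and let $\mathcal N$ be the law of $B(1)$. Every $B(t)/\sqrt t$ has law $\mathcal N$ and is independent of $(\nu_\infty,u_\infty)$. Hence
\[
\overline m(Z)=\E\int_\fe\nu_\infty(Z_{\xi,u_\infty})\,d\mathcal N(\xi),
\]
where subscripts denote fibres. The set of $u$ for which $Z_u$ is not thin in $K\times\fe$ is thin in $N$, and $u_\infty$ avoids it almost surely by Lemma~\ref{lem:u}. For every other $u$, the set of $\xi$ for which $Z_{\xi,u}$ is not thin in $K$ is thin in $\fe$. It is $\mathcal N$-null because $\mathcal N$ has a density. The remaining fibres are null for every stationary measure, by Theorem~\ref{thm:thin}.
\end{proof}

\subsection{O-minimal weight functions}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}(a)]
We may assume that $|w|\le1$. For $t\ge1$ and $(k,\xi,u)\in X$ let
\[
h(t,(k,\xi,u))=w\big(k\exp(t\lambda+\sqrt t\,\xi+c(k))\,u\big).
\]
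This function is definable, since the elements of $\fa$ are simultaneously diagonalisable over $\R$. By Lemma~\ref{lem:clt}(a), $w(L_n)=h(n,\bx_n)$ almost surely. Let $h_\infty$ and $Z$ be given by Lemma~\ref{lem:omin}. We show that the mean payoff converges in law to
\begin{equation}\label{eq:payoff}
\int h_\infty\,dm=\int_0^1\!\!\int_K h_\infty\big(k,B(t)/\sqrt t,u_\infty\big)\,d\nu_\infty(k)\,dt.
\end{equation}

Let $\varepsilon>0$. Since $\overline m(Z)=0$, there is a continuous $\vartheta\colon X\to[0,1]$, with compact support in $X\setminus Z$, such that $\int\vartheta\,d\overline m>1-\varepsilon$. The function $\varphi=\vartheta h_\infty$ is continuous with compact support, and $\vartheta\, h(t,\cdot)\to\varphi$ uniformly. Hence there are numbers $\varepsilon_j\to0$ with
\begin{equation}\label{eq:transfer}
|w(L_j)-\varphi(\bx_j)|\le1-\vartheta(\bx_j)+\varepsilon_j.
\end{equation}
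Applying Lemma~\ref{lem:weyl} to $\vartheta$, we obtain
\[
\limsup_{n\to\infty}\E\Big|\frac1n\sum_{j=1}^nw(L_j)-\frac1n\sum_{j=1}^n\varphi(\bx_j)\Big|\le\varepsilon .
\]
By the same lemma, the second average converges in law to $\int\varphi\,dm$. Finally, $\E|\int(h_\infty-\varphi)\,dm|\le\varepsilon$. As $\varepsilon$ is arbitrary, convergence in law follows. The variables are uniformly bounded, so their expectations converge too.
\end{proof}

\subsection{Semisimple groups}

Suppose now that $G$ is Zariski connected and semisimple. To remove the averaging, we determine the possible periods of the chain on $K$.

\begin{lemma}\label{lem:period}
Every $f\in C(K)$ is a sum $f_++f_-+f_0$ of continuous functions with $Pf_\pm=\pm f_\pm$ and $\|P^nf_0\|_\infty\to0$.
\end{lemma}

\begin{proof}
The contraction $P$ has relatively compact orbits. By the Jacobs--de Leeuw--Glicksberg theorem \cite[Section 2.4]{Kre}, $C(K,\mathbb C)$ is the direct sum of $\{f:\|P^nf\|_\infty\to0\}$ and the closed span of the eigenfunctions with eigenvalues of modulus one. So let $Pf=\omega f$, where $|\omega|=1$ and $\max|f|=1$. We must show that $\omega^2=1$.

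The Zariski closure $T$ of $A$ is the product of $A$ and a finite subgroup $T_2\subseteq M$ in which every element squares to $I$. Right translation by $T_2$ commutes with $P$, so we may assume that $f$ transforms under $T_2$ by a character. Then $f^2$ is a function on the compact space $G/TN$. If $|f(y)|=1$, the equation $Pf(y)=\omega f(y)$ forces $f(g\cdot y)=\omega f(y)$ for all $g\in S$.

Let $C$ be the closed subgroup of the unit circle generated by $\omega^2$. The measure $\mu\otimes\delta_{\omega^2}$ is Zariski dense in the reductive group $G\times C$. Indeed, commutators show that the Zariski closure contains $G\times\{1\}$, and it then contains $(I,\omega^2)$. By Chevalley's theorem, $G/TN\times C$ is a compact orbit of $G\times C$ in a projective space. By Fact~\ref{f:orbits} it carries only one stationary measure. Fix $y_0$ with $|f(y_0)|=1$. The sets
\[
\{(y,z)\in G/TN\times C: f(y)^2=\theta z f(y_0)^2\},\qquad\theta\in C,
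\]
are non-empty, compact, invariant and pairwise disjoint. Each carries a stationary measure, so $C=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}(b)]
Consider $\E[f(k_n)\varphi_1(\xi_n)\varphi_2(u_n)]$, where the three functions are continuous with compact support, and decompose $f$ as in Lemma~\ref{lem:period}. The bounded martingales $(\pm1)^nf_\pm(k_n)$ converge almost surely, say to $W_\pm$. By Lemma~\ref{lem:clt}(b),
\[
(\pm1)^n\,\E[f_\pm(k_n)\varphi_1(\xi_n)\varphi_2(u_n)]\longrightarrow\E[W_\pm\varphi_2(u_\infty)]\int\varphi_1\,d\mathcal N .
\]
For fixed $i$, both $\xi_n-\xi_{n-i}$ and $u_n-u_{n-i}$ tend to zero in probability. Conditioning on the first $n-i$ steps therefore gives
\[
\limsup_{n\to\infty}\big|\E[f_0(k_n)\varphi_1(\xi_n)\varphi_2(u_n)]\big|\le\|P^if_0\|_\infty\|\varphi_1\|_\infty\|\varphi_2\|_\infty,
\]
and the right-hand side tends to zero with $i$. The laws of $\bx_n$ are tight, so they converge along the even and along the odd integers. By Lemma~\ref{lem:weyl}, the mean of the two limits is $\overline m$. In the notation of \eqref{eq:transfer}, it follows that $\E[\varphi(\bx_n)]$ converges along each parity and that $\limsup_n\E|w(L_n)-\varphi(\bx_n)|\le2\varepsilon$. It remains to let $\varepsilon\to0$.
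\end{proof}

\section{Limit laws on projective space}

We now return to the limit \eqref{eq:limit}. We first deduce its existence from Theorem~\ref{thm:payoff}, and then show that neither hypothesis of that theorem can be dropped.

\subsection{Existence of the limit}\label{sec:exist}

\begin{theorem}\label{thm:proj}
Let $\mu$ be completely reducible with a finite second moment, and let $x\in\Proj(V)$.
\begin{itemize}
\item[(a)] The limit $\nu_x$ exists, and the empirical measures $\frac1n\sum_{j=1}^n\delta_{L_jx}$ converge in law to a random measure with mean $\nu_x$.
\item[(b)] If $G$ is Zariski connected and semisimple, then $\mu^{*n}*\delta_x\to\nu_x$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Identify $\Proj(V)$ with the compact semialgebraic set of orthogonal projections of rank one. By Lemma~\ref{lem:omin}, applied to each entry, the limit
\[
\Theta(k,\xi,u)=\lim_{t\to\infty}k\exp(t\lambda+\sqrt t\,\xi+c(k))\,u\,x\in\Proj(V)
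\]
exists everywhere on $X$. Let $f$ be a polynomial in the entries of the projection. Then $w(g)=f(gx)$ is bounded and definable, and $h_\infty=f\circ\Theta$. By Theorem~\ref{thm:payoff}(a), $\frac1n\sum_{j\le n}f(L_jx)$ converges in law to $\int f\,d\Theta_*m$. Such $f$ form a dense linear subspace of $C(\Proj(V))$. Hence the empirical measures converge in law to $\Theta_*m$, and their means converge to $\nu_x=\Theta_*\overline m$.

(b) Theorem~\ref{thm:payoff}(b) shows in the same way that $\mu^{*2n}*\delta_x$ converges to a measure $\nu$, which is $\mu^{*2}$-stationary. It suffices to prove that $\mu*\nu=\nu$. The Zariski closure of $\bigcup_nS^{2n}$ has index at most two in $G$, and so equals $G$. By Fact~\ref{f:orbits}, an ergodic $\mu^{*2}$-stationary measure is the only $\mu^{*2}$-stationary measure on some compact $G$-orbit. It therefore coincides with the $\mu$-stationary measure on that orbit. The claim follows by decomposing $\nu$ into ergodic components.
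\end{proof}

For the existence of $\nu_x$, complete reducibility is needed only among vectors with the same growth rate. By the theorem of Furstenberg and Kifer \cite{FK}, every $\mu$ with a finite first moment has invariant subspaces $V=V_1\supsetneq\cdots\supsetneq V_{r+1}=0$ and exponents $\beta_1>\cdots>\beta_r$ such that $\frac1n\log\|L_nv\|\to\beta_i$ almost surely, for every $v\in V_i\setminus V_{i+1}$. We call $V_i/V_{i+1}$ a \emph{layer} and write $U_i=\Proj(V_i)\setminus\Proj(V_{i+1})$. Aoun and Sert proved that an ergodic stationary measure on $U_i$ is the only stationary measure on $U_i$ with its projection to $\Proj(V_i/V_{i+1})$; see \cite{AS1} and \cite[Theorem 1.3]{AS2}.

\begin{theorem}\label{thm:layers}
Let $\mu$ have a finite second moment. If its action on $V_i/V_{i+1}$ is completely reducible, then $\nu_x$ exists for all $x\in U_i$.
\end{theorem}

\begin{proof}
Let $\nu$ be a limit point of the averages in \eqref{eq:limit}. It is a stationary measure on $\Proj(V_i)$. Consider the continuous function $f([v])=\int\log(\|gv\|/\|v\|)\,d\mu(g)$. For $[v]\in U_l$, uniform integrability gives
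\[
\frac1n\sum_{j=0}^{n-1}\E f(L_j[v])=\frac1n\,\E\log\frac{\|L_nv\|}{\|v\|}\longrightarrow\beta_l.
\]
Taking $[v]=x$ yields $\int f\,d\nu=\beta_i$. Integrating against $\nu$ instead yields $\int f\,d\nu=\sum_{l\ge i}\beta_l\,\nu(U_l)$. Hence $\nu(U_i)=1$. The projection to $\Proj(V_i/V_{i+1})$ is continuous on $U_i$, so it maps $\nu$ to the limit law of the image of $x$, which exists by Theorem~\ref{thm:proj}. Projections of ergodic measures are ergodic. By the result of Aoun and Sert and the uniqueness of ergodic decompositions, $\nu$ is determined by its projection. So there is only one limit point.
\end{proof}

\subsection{Divergence without complete reducibility}\label{sec:counter1}

\begin{theorem}\label{thm:counter1}
There are a probability measure $\mu$ supported on four triangular matrices in $\GL_4(\mathbb Q)$ and a point $x\in\Proj(\R^4)$ for which the limit \eqref{eq:limit} does not exist.
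\end{theorem}

\begin{proof}
Let $b=10^{12}$. Let $\alpha,\epsilon\in\{-1,1\}$ be independent, with $\Prob(\alpha=1)=1/(b+1)$ and $\Prob(\epsilon=1)=1/2$. We take $\mu$ to be the law of
\[
\begin{bmatrix}1&0&0&0\\1&b^{\alpha}&0&0\\0&\epsilon&1&0\\1&0&0&1\end{bmatrix}
\]
and $x=[v]$ with $v=(1,1,0,0)$. Writing $W_n=\alpha_1+\cdots+\alpha_n$, we have $L_nv=(1,Y_n,Z_n,n)$, where
\[
Y_n=\sum_{i=0}^nb^{W_n-W_i},\qquad Z_n=\sum_{j=1}^n\epsilon_jY_{j-1}.
\]
Reversing time shows that $Y_n$ is stochastically dominated by $Y=\sum_{i\ge0}b^{W_i}$, which is almost surely finite. The function $f([v_1:\cdots:v_4])=v_3^2/\max_iv_i^2$ is continuous on $\Proj(\R^4)$. We show that the averages of $e_n=\E f(L_nx)$ do not converge.

\emph{Upper bound.} The sequence $b^{W_n}$ is a martingale, so $(W_n)$ reaches a level $l\ge0$ with probability $b^{-l}$. Let $J_l$ be its number of visits to $l\in\mathbb Z$. The variable $J_0$ is geometric with success probability $(b-1)/(b+1)$, so $\|J_0\|_2\le2$. By the Markov property, $\|J_l\|_2\le2b^{-l/2}$ for all $l\in\mathbb Z$. Thus $\|\sum_{l\le k}J_lb^l\|_2\le3b^{k/2}$ for every $k\ge1$. This sum equals $Y$ unless the walk reaches $k+1$, and therefore
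\[
\E\min(1,Y^2/n^2)\le b^{-k-1}+9b^k/n^2.
\]
The function $\min(1,\cdot)$ is concave and subadditive on $[0,\infty)$. Averaging first over the signs $\epsilon_j$, we obtain
\[
e_n\le\E\min(1,Z_n^2/n^2)\le\sum_{j=1}^n\E\min(1,Y_{j-1}^2/n^2)\le nb^{-k-1}+9b^k/n.
\]
For $b^{k+1/4}\le n\le b^{k+1/2}$ this is at most $10b^{-1/4}$. Hence the average of $e_n$ over $1\le n\le b^{k+1/2}$ is at most $11b^{-1/4}=0.011$.

\emph{Lower bound.} Let $R_n=W_n-\min_{i\le n}W_i$, so that $Y_n\ge b^{R_n}$. This reflected walk has stationary law $((1-1/b)b^{-l})_{l\ge0}$. Its excursions between consecutive visits to $0$ are independent and have mean length $b/(b-1)<2$. By the gambler's ruin formula, an excursion reaches $k$ with probability
\[
\frac1{b+1}\cdot\frac{b-1}{b^k-1}\ge\frac1{2b^k}.
\]
So one of the first $b^k/4$ excursions reaches $k$ with probability at least $1-e^{-1/8}>0.117$. By the law of large numbers, these excursions all end before time $b^k/2$ with probability tending to one.

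Let $k$ be large and $b^k/2\le n\le b^k$. With probability at least $0.11$ there is $j\le n$ with $Y_{j-1}\ge n$. This event and the least such $j$ depend only on $(\alpha_i)$. Reversing the sign $\epsilon_j$ changes $Z_n$ by at least $2n$, so $\Prob(|Z_n|\ge n)\ge0.055$. Moreover $\Prob(Y_n>n)\le\Prob(Y>n)\to0$, and $f(L_nx)=1$ whenever $|Z_n|\ge n\ge Y_n$. Thus $e_n\ge0.05$. For all large $k$, the average of $e_n$ over $1\le n\le b^k$ is therefore at least $0.025$.
\end{proof}

The weight $g\mapsto f(gx)$ used here is semialgebraic. So Theorem~\ref{thm:payoff} also fails without complete reducibility. This is a feature of random products: the theorem of \cite{ABKOP} holds for every rational matrix, whatever its Jordan form.

\subsection{Divergence without a second moment}\label{sec:counter2}

We modify Example~\ref{ex:two} by running the two systems on random clocks of equal average speed.

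\begin{theorem}\label{thm:counter2}
There are a Zariski dense probability measure $\mu$ on $\SL_2(\R)\times\SL_2(\R)$, with finite moments of all orders $p<2$, and a point $x\in\Proj(\R^2\oplus\R^2)$ for which the limit \eqref{eq:limit} does not exist.
\end{theorem}

\begin{proof}
Put $r_i=2^{2^i}$ and $p_i=(i!)^4r_i^{-2}$, and choose $i_0$ with $\sum_{i\ge i_0}p_ir_i<1/2$. Let $\Delta$ take the value $(-1)^ir_i$ with probability $p_i$ for $i\ge i_0$. Distribute the remaining mass on $\pm1$ so that $\E\Delta=0$. Then $\E|\Delta|^p<\infty$ for all $p<2$. Let $W_n=\Delta_1+\cdots+\Delta_n$ be a sum of independent copies.

Suppose that $n$ lies in $I_i=[1/(i^2p_i),\,1/(ip_i)]$. With probability $1-O(1/i)$, we have $|\Delta_j|<r_i$ for all $j\le n$. The variable $\Delta\mathbf 1_{|\Delta|<r_i}$ has mean $(-1)^{i+1}p_ir_i(1+o(1))$ and standard deviation $O(((i-1)!)^2)$. Also $\sqrt n\,p_ir_i\ge i\,((i-1)!)^2$. By Chebyshev's inequality,
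\begin{equation}\label{eq:clock}
(-1)^{i+1}W_n/\sqrt n\longrightarrow+\infty\quad\text{in probability as $i\to\infty$, uniformly in $n\in I_i$.}
\end{equation}

Let $\theta$ be the uniform measure on the matrices $I$, $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$, and define
\[
\mu=\E\big[\theta^{*(1+\Delta^+)}\otimes\theta^{*(1+\Delta^-)}\big],
\]
where $\Delta^\pm$ are the positive and negative parts of $\Delta$. This measure has the required moments. Its support contains $\supp\theta\times\supp\theta$, so it is Zariski dense. The product $L_n$ has the law of $(H_{T_n},H'_{T'_n})$, where $T_n=\sum_{j\le n}(1+\Delta_j^+)$, $T'_n=\sum_{j\le n}(1+\Delta_j^-)$, and $H,H'$ are $\theta$-walks independent of each other and of $(\Delta_j)$.

Let $v=(1,0)$. The Lyapunov exponent $\beta$ of $\theta$ is positive \cite{Fur}, and $(\log\|H_lv\|-l\beta)/\sqrt l$ is tight by the central limit theorem \cite{BQclt}. The sequences $T_n/n$ and $T_n'/n$ are tight, and $T_n-T_n'=W_n$. Hence
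\[
\frac1{\sqrt n}\Big(\log\frac{\|H_{T_n}v\|}{\|H'_{T'_n}v\|}-\beta W_n\Big)
\]
is tight. Take $x=[(v,v)]$, and let $f$ be the energy share of Example~\ref{ex:two}. By \eqref{eq:clock}, $\E f(L_nx)$ tends to $1$ along odd $i$ and to $0$ along even $i$, uniformly in $n\in I_i$. The interval $I_i$ contains all but a fraction $O(1/i)$ of the positive integers up to $1/(ip_i)$. So the averages of $\E f(L_nx)$ have upper limit $1$ and lower limit $0$.
\end{proof}

\section{Conclusion}

We have shown that the limit law of a random walk on projective space exists from every starting point under complete reducibility and a second moment, and that it can fail to exist if either assumption is removed (see Table~\ref{tbl}). The positive answer comes from the same mechanism as in the deterministic setting of \cite{ABKOP}: once the equidistributing coordinates are separated from time, o-minimality rules out any further oscillation. Theorem~\ref{thm:counter1} shows where this mechanism stops. A unipotent radical can produce oscillation on the scale of $\log n$, which no o-minimal structure can describe.

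Two questions remain. Both of our counterexamples have dimension four, and we do not know whether a finitely supported one exists in dimension three. Also, complete reducibility is sufficient for Theorem~\ref{thm:payoff} but not necessary, as a single Jordan block shows. It would be interesting to characterise the algebraic groups on which o-minimal mean payoffs converge in law for every finitely supported, Zariski dense measure.

\end{document}
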